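\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{oss}{Remark}

\newcommand{\uv}{\boldsymbol{u}}
\newcommand{\vv}{\boldsymbol{v}}
\newcommand{\wv}{\boldsymbol{w}}
\newcommand{\hv}{\boldsymbol{h}}
\newcommand{\nv}{\boldsymbol{n}}
\newcommand{\xv}{\boldsymbol{\xi}}
\newcommand{\pt}{\widetilde{\boldsymbol{p}}}
\newcommand{\qt}{\widetilde{q}}
\newcommand{\ub}{\overline{\boldsymbol{u}}}
\newcommand{\vb}{\overline{\boldsymbol{v}}}
\newcommand{\fb}{\overline{\varphi}}
\newcommand{\mb}{\overline{\mu}}
\newcommand{\yb}{\overline{y}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
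\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\dv}{\operatorname{div}}

\allowdisplaybreaks
\numberwithin{equation}{section}

\begin{document}

\title{\bf A short proof of the optimality conditions for a nonlocal
Cahn--Hilliard/Navier--Stokes system in 2D}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}
Frigeri, Rocca and Sprekels proved the existence of optimal controls, the Fr\'echet
differentiability of the control-to-state operator, and first-order necessary optimality
conditions for the two-dimensional nonlocal Cahn--Hilliard/Navier--Stokes system with variable
viscosity. We derive these three theorems, under the same hypotheses, from a single linear energy
estimate. No higher-order stability estimate is needed, and neither the linearization error nor the
adjoint system requires an energy estimate of its own.

\vspace{4mm}
\noindent{\bf AMS (MOS) subject classification:} 49J20, 49J50, 49K20, 35R09, 35Q35.

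\section{Introduction}

Let $\Omega\subset\mathbb{R}^2$ be a bounded smooth domain with outer unit normal $\nv$, and let
$T>0$. The state system of this note is
\begin{align}
&\varphi_t+\uv\cdot\nabla\varphi=\Delta\mu,\qquad \mu=a\varphi-K*\varphi+F'(\varphi),\label{sy1}\\
&\uv_t-2\dv\big(\nu(\varphi)D\uv\big)+(\uv\cdot\nabla)\uv+\nabla\pi=\mu\nabla\varphi+\vv,
\qquad \dv\uv=0,\label{sy2}
\end{align}
in $Q:=\Omega\times(0,T)$, with
\begin{equation}\label{sy3}
\partial_{\nv}\mu=0,\quad \uv=0\quad\text{on }\Sigma:=\partial\Omega\times(0,T),\qquad
\uv(0)=\uv_0,\quad\varphi(0)=\varphi_0 .
\end{equation}
Here $D\uv$ is the symmetric part of $\nabla\uv$,
$(K*\varphi)(x):=\int_\Omega K(x-x')\varphi(x')\,dx'$, and $a:=K*1$. The unknowns are the velocity
$\uv$, the pressure $\pi$ and the order parameter $\varphi$ of a binary fluid with viscosity $\nu$,
potential $F$ and interaction kernel $K$. The force $\vv$ is the control.

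Weak solutions were constructed in \cite{CFG}. Strong solutions were obtained in \cite{FGK} for
constant viscosity and in \cite{FGG} for variable viscosity. On this basis, Frigeri, Rocca and
Sprekels \cite{FRS} analyzed the control problem stated below. Their proof uses five energy
estimates: two for the difference of two states, and one each for the linearized system, the
linearization error and the adjoint system. The second of these is a long higher-order estimate,
which controls the difference of two order parameters in $L^2(0,T;H^2(\Omega))$. The treatment of
degenerate mobilities in \cite{FGS} rests on an estimate of the same kind, and \cite{BDM} invokes it
even for constant viscosity. We know of no earlier proof of the theorems of \cite{FRS} that avoids
it.

Let $G_{div}$ and $V_{div}$ be the closures of the solenoidal fields of $C_0^\infty(\Omega)^2$ in
$L^2(\Omega)^2$ and $H^1(\Omega)^2$, respectively, and put $\cV:=L^2(0,T;G_{div})$. The problem is
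the following.

\vspace{3mm}\noindent
{\bf (CP)} Among all $\vv\in\cV_{ad}$, with $y=[\uv,\varphi]$ solving \eqref{sy1}--\eqref{sy3},
minimize
\begin{align*}
\mathcal{J}(y,\vv):={}&\frac{\beta_1}{2}\|\uv-\uv_Q\|_{L^2(Q)^2}^2
+\frac{\beta_2}{2}\|\varphi-\varphi_Q\|_{L^2(Q)}^2
+\frac{\beta_3}{2}\|\uv(T)-\uv_\Omega\|_{L^2(\Omega)^2}^2\\
&+\frac{\beta_4}{2}\|\varphi(T)-\varphi_\Omega\|_{L^2(\Omega)}^2+\frac{\gamma}{2}\|\vv\|_{\cV}^2 .
\end{align*}
The data are $\beta_i,\gamma\ge0$, $\uv_Q\in\cV$, $\varphi_Q\in L^2(Q)$, $\uv_\Omega\in G_{div}$,
$\varphi_\Omega\in L^2(\Omega)$, and a nonempty, closed, bounded and convex set $\cV_{ad}\subset\cV$.

\vspace{3mm}
Our proof starts from an exact identity. If $y$ and $\yb$ are the states belonging to $\vv$ and
$\vb$, then
\[
L_y(y-\yb)=\vv-\vb ,
\]
where $L_y$ is a linear parabolic operator and $L_{\yb}$ is the linearization at $\yb$. The terms
can be arranged so that \emph{no derivative of $y$ occurs in the coefficients of $L_y$}. Thus $L_y$
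depends continuously on $y$ in the norm of $L^4(Q)^2\times C^0(\overline Q)$, in which bounded sets
of strong solutions are relatively compact. Once $L_y$ is known to be invertible, the existence of
optimal controls and the differentiability each take a few lines, and the adjoint state is obtained
by transposing $L_{\yb}$.

The ingredients are not new. The rewriting of the force $\mu\nabla\varphi$ comes from the proof of
\cite[Thm.~2]{FGG}. Our energy estimate is a linear version of those behind the weak--strong
uniqueness theorem of \cite{FGG} and \cite[Lemma~1]{FRS}. Differentiation by means of a continuous
slope is due to Carath\'eodory (see \cite{AD}). Averaged linearizations are used in \cite{St}, and
related criteria for differentiability without the implicit function theorem are given in \cite{W}.
Transposition is classical \cite{L}. Our contribution is the arrangement that makes the one estimate
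sufficient.

Section 2 recalls the existence of strong solutions, which is also the starting point of \cite{FRS},
and studies $L_y$. Section 3 proves the three theorems, numbered 2, 3 and 4 as in \cite{FRS}.
Remarks \ref{remadj} and \ref{rembox} compare the auxiliary statements. In particular, we do not
claim one assertion of \cite{FRS} on the time derivative of the adjoint state, which the theorems do
not need.

\section{Preliminary results}

Put $H:=L^2(\Omega)$, $V:=H^1(\Omega)$, $\HH:=G_{div}\times H$ and $\VV:=V_{div}\times V$. We write
$\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and the scalar product of $L^2(\Omega)$, and
$\|\cdot\|_r$ for the norm of $L^r(\Omega)$, whatever the number of components. The norm of $\VV$ is
given by $\|z\|_\VV^2=\|z\|^2+\|\nabla z\|^2$, and $\langle\cdot,\cdot\rangle$ is the pairing of
$\VV'$ with $\VV$. Pairs are always split as
\[
y=[\uv,\varphi],\qquad \zeta=[\xv,\eta],\qquad z=[\wv,\psi].
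\]
On $V_{div}$, we have $2\|D\xv\|^2=\|\nabla\xv\|^2$, and the form
$b(\uv,\xv,\wv):=((\uv\cdot\nabla)\xv,\wv)$ is antisymmetric in its last two arguments. We work in
the spaces
\begin{align*}
&\cX:=L^2(0,T;\VV), &&\cW:=\{\zeta\in\cX:\ \zeta_t\in\cX',\ \zeta(0)=0\},\\
&\cY:=L^4(Q)^2\times C^0(\overline Q), &&\cZ:=C^0([0,T];\HH)\cap\cX ,
\end{align*}
where $\cX'=L^2(0,T;\VV')$. A control $\hv\in\cV$ is identified with $[\hv,0]\in\cX'$. The
Gagliardo--Nirenberg and Agmon inequalities read
\begin{equation}\label{GN}
\|f\|_4\le C\|f\|^{1/2}\|f\|_V^{1/2},\qquad
\|f\|_\infty\le C\|f\|^{1/2}\|f\|_{H^2(\Omega)}^{1/2}.
\end{equation}
The first of them gives the second of the continuous embeddings
\begin{equation}\label{emb}
\cW\subset\cZ\subset L^4(Q)^3 .
\end{equation}
We use three standard results.
\begin{description}
\item[(T1)] (Lions; \cite[Thm.~10.9]{B}.) If $E(t)\in\mathcal{L}(\VV,\VV')$ is measurable and
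bounded in $t$, and $\langle E(t)z,z\rangle\ge\alpha\|z\|_\VV^2-\lambda\|z\|^2$ with constants
$\alpha>0$ and $\lambda$, then $\partial_t+E:\cW\to\cX'$ is an isomorphism.
\item[(T2)] (Method of continuity; \cite[Thm.~5.2]{GT}.) Let $L^s=(1-s)L^0+sL^1$ be bounded linear
operators between Banach spaces such that $\|\zeta\|\le C\|L^s\zeta\|$ for all $\zeta$ and all
$s\in[0,1]$. If $L^0$ is onto, then so is $L^1$.
\item[(T3)] (\cite[Cor.~4]{Si}.) If $X_0\subset X\subset X_1$ are Banach spaces and the first
embedding is compact, then bounded subsets of $L^\infty(0,T;X_0)\cap H^1(0,T;X_1)$ are relatively
compact in $C^0([0,T];X)$.
\end{description}

The following hypotheses, which are those of \cite{FRS}, are in force throughout.
\begin{description}
\item[(H1)] $\uv_0\in V_{div}$ and $\varphi_0\in H^2(\Omega)$.
\item[(H2)] $F\in C^4(\mathbb{R})$, and for some $\hat c_1,\dots,\hat c_4>0$, $\hat c_5\ge0$, $p>2$,
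$r\in(1,2]$,
\[
F''(s)+a(x)\ge\max\{\hat c_1,\ \hat c_2|s|^{p-2}-\hat c_3\},\qquad
|F'(s)|^r\le\hat c_4|F(s)|+\hat c_5 ,
\]
for all $s\in\mathbb{R}$ and a.e.\ $x\in\Omega$.
\item[(H3)] $\nu\in C^2(\mathbb{R})$ and $0<\hat\nu_1\le\nu\le\hat\nu_2$.
\item[(H4)] $K$ is even and $a\ge0$. Moreover, either $K\in W^{2,1}(B_\rho)$, where $B_\rho$ is the
disc about $0$ of radius $\rho=\operatorname{diam}\Omega$, or $K$ is admissible. The latter means
that $K\in W^{1,1}_{loc}(\mathbb{R}^2)\cap C^3(\mathbb{R}^2\setminus\{0\})$,
$K(x)=\widetilde K(|x|)$ with $\widetilde K$ nonincreasing, $\widetilde K''(s)$ and
$\widetilde K'(s)/s$ are monotone for small $s>0$, and $|D^3K(x)|\le\hat c_6|x|^{-3}$.
\end{description}
In both cases $K\in W^{1,1}(B_\rho)$, so Young's convolution inequality gives
\begin{equation}\label{ker}
a\in W^{1,\infty}(\Omega),\qquad \|K*\eta\|_r+\|\nabla K*\eta\|_r\le C\|\eta\|_r
\quad(1\le r\le\infty).
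\end{equation}

The only fact about the state system that we import is the next theorem. It is due to
\cite{CFG,FGG,FGK} and is quoted in this form in \cite[Thm.~1]{FRS}.

\begin{thm}\label{wp}
For each $\vv\in\cV$, problem \eqref{sy1}--\eqref{sy3} has a unique strong solution
$\cS(\vv):=[\uv,\varphi]$, with $\mu\in C^0([0,T];H^2(\Omega))$ and
\begin{align*}
&\uv\in H^1(0,T;G_{div})\cap C^0([0,T];V_{div})\cap L^2(0,T;H^2(\Omega)^2),\\
&\varphi\in C^1([0,T];H)\cap H^1(0,T;V)\cap C^0([0,T];H^2(\Omega)).
\end{align*}
The norms of $\uv$ and $\varphi$ in these spaces are bounded when $\vv$ ranges over a bounded subset
of $\cV$.
\end{thm}

\begin{oss}
This regularity forces $\partial_{\nv}\mu(0)=0$. That compatibility condition on $\varphi_0$ is
therefore tacit in \cite{FRS} (its analogue is explicit in \cite{FGS}), and we read (H1) in the same
way. It plays no further role.
\end{oss}

Fix $R>0$, put $\cV_R:=\{\vv\in\cV:\|\vv\|_\cV\le R\}$, and let $\cY_R$ be the closure of
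$\cS(\cV_R)$ in $\cY$. From now on, $C$ denotes constants depending only on $R$ and the data. By
Theorem \ref{wp} and the first inequality in \eqref{GN}, applied to $\nabla y$,
\begin{equation}\label{bd}
\|\nabla y\|_{L^4(Q)}+\|y\|_{C^0([0,T];\VV)}+\|\varphi\|_{C^0([0,T];H^2(\Omega))}\le C
\qquad\forall\,y\in\cS(\cV_R).
\end{equation}
Moreover, \emph{$\cY_R$ is compact}. This follows from (T3), since the embeddings
$V_{div}\subset L^4(\Omega)^2$ and $H^2(\Omega)\subset C^0(\overline\Omega)$ are compact.

Here is the energy estimate on which everything rests.

\begin{lem}\label{lin}
Let $E(t),N(t)\in\mathcal{L}(\VV,\VV')$ be measurable in $t$. Suppose that, for a.e.\ $t$ and all
$z\in\VV$,
\[
\|E(t)z\|_{\VV'}\le C\|z\|_\VV,\qquad \langle E(t)z,z\rangle\ge\alpha\|\nabla z\|^2,\qquad
\|N(t)z\|_{\VV'}\le g(t)\|z\|_4 ,
\]
where $\alpha>0$ and $\|g\|_{L^4(0,T)}\le C$. Then $\partial_t+E+N:\cW\to\cX'$ is an isomorphism,
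and the norm of its inverse is bounded in terms of $\alpha$, $C$, $\Omega$ and $T$.
\end{lem}

\begin{proof}
By H\"older's inequality and \eqref{emb}, $E$ and $N$ are bounded from $\cZ$ to $\cX'$. Let
$s\in[0,1]$, $\zeta\in\cW$ and $f:=\zeta_t+E\zeta+sN\zeta$. Testing by $\zeta$, and using \eqref{GN}
and Young's inequality, we obtain
\begin{align*}
\frac12\frac{d}{dt}\|\zeta\|^2+\alpha\|\zeta\|_\VV^2
&\le\alpha\|\zeta\|^2+Cg\,\|\zeta\|^{1/2}\|\zeta\|_\VV^{3/2}+\|f\|_{\VV'}\|\zeta\|_\VV\\
&\le\frac\alpha2\|\zeta\|_\VV^2+C(1+g^4)\|\zeta\|^2+C\|f\|_{\VV'}^2 .
\end{align*}
Gronwall's lemma yields $\|\zeta\|_\cZ\le C\|f\|_{\cX'}$. Since $\zeta_t=f-E\zeta-sN\zeta$, also
$\|\zeta\|_\cW\le C\|f\|_{\cX'}$, uniformly in $s$. The operator is onto for $s=0$ by (T1), hence for
$s=1$ by (T2).
\end{proof}

We now bring the state system into a suitable form. The product rule gives
\begin{align*}
\nabla\mu&=(a+F''(\varphi))\nabla\varphi+\varphi\nabla a-\nabla K*\varphi,\\
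\mu\nabla\varphi&=\nabla\big(\tfrac12a\varphi^2-\varphi\,K*\varphi+F(\varphi)\big)
-\varphi\big(\tfrac12\varphi\nabla a-\nabla K*\varphi\big).
\end{align*}
Gradients are orthogonal to $V_{div}$. Hence, testing \eqref{sy2} by $\wv$ and \eqref{sy1} by
$\psi$, we find that $y=\cS(\vv)$ satisfies
\begin{equation}\label{state}
y_t+E(\varphi)y+\Lambda y+B(y,y)=\vv\qquad\text{in }\cX',
\end{equation}
where
\begin{align*}
\langle E(\varphi)\zeta,z\rangle&:=2\big(\nu(\varphi)D\xv,D\wv\big)
+\big((a+F''(\varphi))\nabla\eta,\nabla\psi\big),\\
\langle\Lambda\zeta,z\rangle&:=(\eta\nabla a-\nabla K*\eta,\nabla\psi),\\
\langle B(y,\zeta),z\rangle&:=-\big((\uv\cdot\nabla)\wv,\xv\big)-(\varphi\,\xv,\nabla\psi)
+\big(\varphi(\tfrac12\eta\nabla a-\nabla K*\eta),\wv\big).
\end{align*}
The map $\Lambda$ is linear and $B$ is bilinear. By \eqref{ker} and H\"older's inequality,
\begin{equation}\label{low}
\|\Lambda\zeta\|_{\VV'}\le C\|\zeta\|_4,\qquad \|B(y,\zeta)\|_{\VV'}\le C\|y\|_4\|\zeta\|_4 .
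\end{equation}

Next, fix a reference control $\vb\in\cV_R$, with state $\yb=[\ub,\fb]$ and chemical potential
$\mb$. For $y\in\cY_R$, put
\begin{gather*}
m_1(\varphi):=\int_0^1\nu'\big(\fb+s(\varphi-\fb)\big)\,ds,\qquad
m_2(\varphi):=\int_0^1F'''\big(\fb+s(\varphi-\fb)\big)\,ds,\\
\langle M(\varphi)\zeta,z\rangle:=2\big(m_1(\varphi)\,\eta\,D\ub,D\wv\big)
+\big(m_2(\varphi)\,\eta\,\nabla\fb,\nabla\psi\big),
\end{gather*}
and define
\begin{equation}\label{L}
L_y\zeta:=\zeta_t+E(\varphi)\zeta+M(\varphi)\zeta+\Lambda\zeta+B(y,\zeta)+B(\zeta,\yb).
\end{equation}
The coefficients contain $\nabla\yb$, but not $\nabla y$.

\begin{lem}\label{sec}
Let $y,y^*\in\cY_R$.
\begin{itemize}
\item[\rm(i)] $L_y:\cW\to\cX'$ is an isomorphism, and $\|L_y^{-1}\|\le C$.
\item[\rm(ii)] $\|L_y-L_{y^*}\|_{\mathcal{L}(\cW,\cX')}\le C\|y-y^*\|_\cY$.
\item[\rm(iii)] If $y=\cS(\vv)$ with $\vv\in\cV_R$, then $y-\yb\in\cW$ and $L_y(y-\yb)=\vv-\vb$.
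\end{itemize}
\end{lem}

\begin{proof}
The functions $\fb,\varphi,\varphi^*$ take their values in a compact interval that depends only on
$R$ and the data. On this interval $\nu,\nu',F'',F'''$ are bounded and Lipschitz continuous.

(i) By (H2) and (H3), $E(\varphi)$ satisfies the assumptions of Lemma \ref{lin} with
$\alpha=\min\{\hat\nu_1,\hat c_1\}$. H\"older's inequality gives
$\|M(\varphi)\zeta\|_{\VV'}\le C\|\nabla\yb\|_4\|\zeta\|_4$. In view of \eqref{low} and \eqref{bd},
the last four terms of \eqref{L} therefore form an operator $N$ as in Lemma \ref{lin}, with
$g=C(1+\|\nabla\yb\|_4+\|\yb\|_4+\|y\|_4)$.

(ii) Only $E(\varphi)$, $M(\varphi)$ and $B(y,\cdot)$ depend on $y$. Thus, for a.e.\ $t$,
\[
\|(L_y-L_{y^*})\zeta\|_{\VV'}\le C\|\varphi-\varphi^*\|_\infty
\big(\|\zeta\|_\VV+\|\nabla\yb\|_4\|\zeta\|_4\big)+C\|y-y^*\|_4\|\zeta\|_4 .
\]
Take the norm in $L^2(0,T)$, and use H\"older's inequality, \eqref{bd} and \eqref{emb}.

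(iii) The two states have the same initial value, so $\delta:=y-\yb\in\cW$. Since
$\nu(\varphi)-\nu(\fb)=m_1(\varphi)(\varphi-\fb)$ and
$F''(\varphi)-F''(\fb)=m_2(\varphi)(\varphi-\fb)$, we have
\[
E(\varphi)y-E(\fb)\yb=E(\varphi)\delta+M(\varphi)\delta .
\]
Also, $B(y,y)-B(\yb,\yb)=B(y,\delta)+B(\delta,\yb)$. Now subtract the equations \eqref{state} for
$y$ and $\yb$.
\end{proof}

Let $\vv\in\cV_R$, $y=\cS(\vv)$ and $y^*\in\cY_R$. By (i) and (iii),
\begin{equation}\label{lip}
\|y-\yb\|_\cW\le C\|\vv-\vb\|_\cV .
\end{equation}
By (iii) again, $y-\yb-L_{y^*}^{-1}(\vv-\vb)=L_{y^*}^{-1}(L_{y^*}-L_y)(y-\yb)$. Hence (i), (ii) and
\eqref{lip} give
\begin{equation}\label{key}
\big\|y-\yb-L_{y^*}^{-1}(\vv-\vb)\big\|_\cW\le C\,\|y-y^*\|_\cY\,\|\vv-\vb\|_\cV .
\end{equation}

\section{Optimal control}

Existence and differentiability both follow from \eqref{key}, with two different choices of $y^*$.

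\begin{thm}
Under {\rm(H1)--(H4)}, problem {\bf(CP)} has a solution.
\end{thm}

\begin{proof}
Choose $R$ with $\cV_{ad}\subset\cV_R$. Let $\{\vv_n\}$ be a minimizing sequence and
$y_n:=\cS(\vv_n)$. Along a subsequence, $\vv_n$ converges weakly in $\cV$ to some $\vb\in\cV_{ad}$,
and $y_n$ converges strongly in $\cY$ to some $y^*\in\cY_R$. Take $\vb$ as the reference control,
so that $\yb=\cS(\vb)$. By \eqref{key}, $y_n-\yb-L_{y^*}^{-1}(\vv_n-\vb)\to0$ in $\cW$. As
$L_{y^*}^{-1}$ is linear and bounded, $y_n-\yb\to0$ weakly in $\cW$, hence weakly in $\cZ$. The
functional $\mathcal{J}$ is convex and continuous on $\cZ\times\cV$, so
$\mathcal{J}(\yb,\vb)\le\liminf\mathcal{J}(y_n,\vv_n)$.
\end{proof}

\noindent\textbf{The linearized system.}
Let $\vb,\hv\in\cV$ and $\yb=\cS(\vb)$. With $\vartheta:=a\eta-K*\eta+F''(\fb)\eta$, the
linearization of \eqref{sy1}--\eqref{sy3} is
\begin{align}
&\xv_t-2\dv\big(\nu(\fb)D\xv+\nu'(\fb)\eta D\ub\big)+(\ub\cdot\nabla)\xv+(\xv\cdot\nabla)\ub
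+\nabla\widetilde\pi\nonumber\\
&\qquad=\vartheta\nabla\fb+\mb\nabla\eta+\hv,\qquad\dv\xv=0,\label{l1}\\
&\eta_t+\ub\cdot\nabla\eta+\xv\cdot\nabla\fb=\Delta\vartheta,\label{l2}\\
&\xv=0,\quad\partial_{\nv}\vartheta=0\quad\text{on }\Sigma,\qquad\xv(0)=0,\quad\eta(0)=0.\label{l3}
\end{align}
A weak solution is a pair $\zeta\in\cW$ with $\zeta_t+A\zeta=\hv$, where
\begin{align}
\langle A\zeta,z\rangle:={}&2\big(\nu(\fb)D\xv+\nu'(\fb)\eta D\ub,D\wv\big)
+b(\ub,\xv,\wv)+b(\xv,\ub,\wv)\nonumber\\
&-(\vartheta\nabla\fb+\mb\nabla\eta,\wv)+(\nabla\vartheta-\eta\,\ub-\fb\,\xv,\nabla\psi).\label{A}
\end{align}

\begin{prop}\label{plin}
We have $\partial_t+A=L_{\yb}$. Consequently, \eqref{l1}--\eqref{l3} has exactly one weak solution,
namely $\zeta^{\hv}=[\xv^{\hv},\eta^{\hv}]:=L_{\yb}^{-1}\hv$, and
$\|\zeta^{\hv}\|_\cW\le C\|\hv\|_\cV$.
\end{prop}

\begin{proof}
We have $m_1(\fb)=\nu'(\fb)$, $m_2(\fb)=F'''(\fb)$, and
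\begin{align*}
\nabla\vartheta&=(a+F''(\fb))\nabla\eta+F'''(\fb)\eta\nabla\fb+\eta\nabla a-\nabla K*\eta,\\
\vartheta\nabla\fb+\mb\nabla\eta&=\nabla(\mb\eta-\fb\,K*\eta)
-\fb\big(\tfrac12\eta\nabla a-\nabla K*\eta\big)-\eta\big(\tfrac12\fb\nabla a-\nabla K*\fb\big).
\end{align*}
Inserting these formulas in \eqref{A}, and using the antisymmetry of $b$, we get
$A\zeta=E(\fb)\zeta+M(\fb)\zeta+\Lambda\zeta+B(\yb,\zeta)+B(\zeta,\yb)$. The rest is
Lemma \ref{sec}(i).
\end{proof}

\noindent\textbf{Differentiability of the control-to-state operator.}

\begin{thm}\label{diff}
Under {\rm(H1)--(H4)}, the map $\cS:\cV\to\cZ$ is Fr\'echet differentiable at every $\vb\in\cV$, and
$\cS'(\vb)\hv=\zeta^{\hv}$. More precisely,
\[
\|\cS(\vb+\hv)-\cS(\vb)-\zeta^{\hv}\|_\cW\le C\|\hv\|_\cV^{3/2}\qquad\text{if }\|\hv\|_\cV\le1 .
\]
\end{thm}

\begin{proof}
Put $R:=\|\vb\|_\cV+1$ and $y:=\cS(\vb+\hv)$. By \eqref{emb}, Agmon's inequality, \eqref{bd} and
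\eqref{lip},
\[
\|y-\yb\|_\cY\le C\|y-\yb\|_\cW+C\|\varphi-\fb\|_{C^0([0,T];H)}^{1/2}\le C\|\hv\|_\cV^{1/2}.
\]
Now apply \eqref{key} with $y^*=\yb$, and recall that $\cW\subset\cZ$.
\end{proof}

\noindent\textbf{First-order necessary optimality conditions.}
Set
\[
k:=\big[\beta_1(\ub-\uv_Q),\,\beta_2(\fb-\varphi_Q)\big],\qquad
k_T:=\big[\beta_3(\ub(T)-\uv_\Omega),\,\beta_4(\fb(T)-\varphi_\Omega)\big].
\]
Then $k\in L^2(0,T;\HH)$ and $k_T\in\HH$, and the derivative of $\mathcal{J}(\cdot,\vb)$ at $\yb$ is
the functional
\[
\ell(\zeta):=\int_0^T(k,\zeta)\,dt+(k_T,\zeta(T)),\qquad\zeta\in\cZ .
\]

\begin{cor}\label{cor}
If $\vb$ solves {\bf(CP)}, then
$\ell(\zeta^{\vv-\vb})+\gamma\int_0^T(\vb,\vv-\vb)\,dt\ge0$ for all $\vv\in\cV_{ad}$.
\end{cor}

\begin{proof}
Put $\vv_s:=\vb+s(\vv-\vb)\in\cV_{ad}$ for $s\in[0,1]$. By Theorem \ref{diff} and the chain rule,
the left-hand side is the derivative of $s\mapsto\mathcal{J}(\cS(\vv_s),\vv_s)$ at its minimum point
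$s=0$.
\end{proof}

\noindent\textbf{The adjoint system and first-order necessary optimality conditions.}
With the abbreviation $\sigma:=\Delta\qt+\pt\cdot\nabla\fb$, the adjoint system for $P=[\pt,\qt]$ is
\begin{align}
&-\pt_t-2\dv\big(\nu(\fb)D\pt\big)-(\ub\cdot\nabla)\pt+\sum_{j=1}^2\widetilde p_j\nabla\overline u_j
+\qt\,\nabla\fb+\nabla\widehat\pi=\beta_1(\ub-\uv_Q),\label{a1}\\
&-\qt_t-(a+F''(\fb))\sigma+K*\sigma-\ub\cdot\nabla\qt+\pt\cdot\nabla\mb
+2\nu'(\fb)D\ub:D\pt=\beta_2(\fb-\varphi_Q),\label{a2}\\
&\dv\pt=0,\qquad\pt=0,\quad\partial_{\nv}\qt=0\quad\text{on }\Sigma,\qquad P(T)=k_T .\label{a3}
\end{align}
Test \eqref{a1} by $\xv$ and \eqref{a2} by $\eta$. Since $K$ is even, the terms containing $\sigma$
give $-(\sigma,\vartheta)=(\nabla\vartheta,\nabla\qt)-(\vartheta\nabla\fb,\pt)$, and the spatial
terms add up to $\langle A\zeta,P\rangle$. Accordingly, a weak solution of \eqref{a1}--\eqref{a3} is
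a pair $P\in\cZ$ such that $P(T)=k_T$ and
\begin{equation}\label{aw}
\frac{d}{dt}(P,z)=\langle Az,P\rangle-(k,z)\quad\text{in }\mathcal{D}'(0,T),\qquad\forall\,z\in\VV .
\end{equation}

\begin{prop}\label{padj}
The adjoint system has exactly one weak solution $P$. It satisfies
$\pt_t\in L^2(0,T;V_{div}')$, $\qt_t\in L^2(0,T;V')+L^{4/3}(Q)$, and
\begin{equation}\label{tr}
\int_0^T\langle L_{\yb}\zeta,P\rangle\,dt=\ell(\zeta)\qquad\forall\,\zeta\in\cW .
\end{equation}
\end{prop}

\begin{proof}
The transpose of the isomorphism $L_{\yb}:\cW\to\cX'$ is an isomorphism from $\cX$ onto $\cW'$.
Since $\ell\in\cW'$, exactly one $P\in\cX$ satisfies \eqref{tr}.

The products $\theta(t)z$, with $z\in\VV$, $\theta\in C^1([0,T])$ and $\theta(0)=0$, span a dense
subspace of $\cW$. (Extend $\zeta\in\cW$ by zero to $t<0$, convolve with a mollifier supported in
$t>0$, and approximate the time derivative uniformly by $\VV$-valued polynomials.) Thus \eqref{tr}
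is equivalent to
\[
\int_0^T\Big(\theta'\,(P,z)+\theta\,\big(\langle Az,P\rangle-(k,z)\big)\Big)\,dt=\theta(T)\,(k_T,z)
\]
for all such $\theta$ and $z$. This identity implies \eqref{aw}. For $P\in\cZ$, it is equivalent to
\eqref{aw} together with $P(T)=k_T$. So uniqueness holds, and it remains to prove the regularity of
the solution of \eqref{tr}, including $P\in C^0([0,T];\HH)$.

By \eqref{bd}, $\|\yb\|_4$ and $\|\nabla\fb\|_4$ are bounded in time. The expression for $A$ in the
proof of Proposition \ref{plin} therefore shows that
\[
\big|\langle Az,P\rangle-2\big(\nu'(\fb)D\ub:D\pt,\psi\big)\big|\le C\|z\|_\VV\|P\|_\VV .
\]
Since $D\ub\in L^4(Q)$ and $D\pt\in L^2(Q)$, it follows from \eqref{aw} that $P_t=f_1+f_2$, with
$f_1\in\cX'$ and $f_2=[0,\,2\nu'(\fb)D\ub:D\pt]\in L^{4/3}(Q)^3$.

Continuity is a general consequence of such a decomposition. Indeed, if $Z\in C^1([0,T];\VV)$ and
$Z_t=g_1+g_2$, then integrating $\frac{d}{dt}\|Z\|^2=2\langle Z_t,Z\rangle$ gives
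\[
\|Z\|_{C^0([0,T];\HH)}^2\le T^{-1}\|Z\|_\cX^2+2\|g_1\|_{\cX'}\|Z\|_\cX
+2\|g_2\|_{L^{4/3}(Q)}\|Z\|_{L^4(Q)} .
\]
By \eqref{emb} and Young's inequality,
$\|Z\|_\cZ\le C\big(\|Z\|_\cX+\|g_1\|_{\cX'}+\|g_2\|_{L^{4/3}(Q)}\big)$. Extend $P$ by even
reflection at $t=0$ and $t=T$, and mollify in time. The last inequality, applied to differences,
shows that the mollifications form a Cauchy family in $\cZ$. Hence $P\in\cZ$.
\end{proof}

\begin{thm}\label{main}
Assume {\rm(H1)--(H4)}. If $\vb$ solves {\bf(CP)} and $[\pt,\qt]$ is the corresponding adjoint
state, then
\[
\int_0^T\!\!\int_\Omega(\gamma\vb+\pt)\cdot(\vv-\vb)\,dx\,dt\ge0\qquad\forall\,\vv\in\cV_{ad}.
\]
\end{thm}

\begin{proof}
Let $\hv=\vv-\vb$. Since $L_{\yb}\zeta^{\hv}=[\hv,0]$, identity \eqref{tr} gives
$\ell(\zeta^{\hv})=\int_0^T(\hv,\pt)\,dt$. Insert this in Corollary \ref{cor}.
\end{proof}

\begin{oss}\label{remadj}
In \cite[Prop.~2]{FRS} it is also asserted, by comparison in the equation, that
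$\qt_t\in L^2(0,T;V')$. The proof above gives this for constant $\nu$. In general, the available
bounds place $D\ub:D\pt$ in $L^2(0,T;L^1(\Omega))\cap L^{4/3}(Q)$, and $L^1(\Omega)\not\subset V'$,
so we do not claim it. Theorem \ref{main} loses nothing: uniqueness holds in our larger class, so any
adjoint state with that additional regularity coincides with ours.

Also, the term $K*\Delta\qt$ of \eqref{a2} is written in \cite{FRS} by means of
$\int_\Omega\nabla K(x-x')\cdot\nabla\qt(x')\,dx'$. The sign printed there agrees with \eqref{a2}
when the gradient of $K(x-x')$ is taken with respect to $x'$.
\end{oss}

\begin{oss}\label{rembox}
The admissible set of \cite{FRS} is the box $\{\vv\in\cV:\vv_a\le\vv\le\vv_b\}$, with componentwise
bounds $\vv_a,\vv_b\in\cV\cap L^\infty(Q)^2$. Our results cover it whenever it is nonempty. Taken
literally, it has at most one element, because fields in $G_{div}$ have mean value zero. We have made
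no use of this, and boxes with arbitrary bounds in $L^\infty(Q)^2$ are covered as well.

For $\gamma>0$, Theorem \ref{main} says that $\vb$ is the projection of $-\pt/\gamma$ onto
$\cV_{ad}$ in $L^2(Q)^2$. For a nondegenerate box this projection need not be a pointwise
truncation, since truncation need not preserve the condition $\dv\vv=0$.
\end{oss}

\end{document}
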